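\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\V{\mathbb{V}}
\def\L{\mathbb{L}}
\def\Om{\Omega}
\def\om{\omega}
\def\eps{\varepsilon}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Lc{\mathcal{L}}
\def\Pc{\mathcal{P}}
\def\Tc{\mathcal{T}}
\def\Lh{\widehat{L}}
\def\lb{\mathbf{l}}
\def\xb{\mathbf{x}}
\def\one{\mathbf{1}}

\title{A short proof of the mean-field Bank--El Karoui\\ representation theorem}
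\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the existence theorem of He, Tan and Zou for the mean-field Bank--El Karoui representation, and of the stability theorem on which it rests.
Both follow from one inequality, obtained by evaluating two representations at two level passage times.
The argument needs neither optimal stopping theory nor compactness of randomized stopping times, and it treats finite and infinite horizons together.
It also removes two hypotheses: the upper semi-continuity of the paths, and the requirement that the common noise be generated by a countable partition.
\end{abstract}

\noindent\textbf{MSC2010 subject classification:} 60G40, 60G07, 93E20

\section{Introduction}

Fix a horizon $T \in (0,\infty]$ and a complete probability space $(\Om,\Fc,\P)$ carrying a right-continuous and complete filtration $(\Fc_t)$. Write $\Tc$ for the set of $[0,T]$-valued stopping times.
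Given an optional process $Y$ and a random function $f(t,\ell)$, strictly increasing in $\ell$, the theorem of Bank and El Karoui \cite{BEK} produces, under mild conditions, an optional process $L$ with
\begin{equation}\label{eq:BEK}
	Y_\tau = \E\bigg[\int_\tau^T f\Big(t,\sup_{s\in[\tau,t)}L_s\Big)dt \,\Big|\, \Fc_\tau\bigg],
	\quad\mbox{a.s., for all } \tau\in\Tc.
\end{equation}
The running maximum $\Lh_t := \sup_{s\in[0,t)}L_s$ encodes the solutions of various stopping, control and consumption problems; see the survey of Bank and F\"ollmer \cite{BF}.
Bank and Besslich \cite{BB} extended the theorem to Meyer-measurable processes, and Ma and Wang \cite{MW} proved comparison and stability results, in small time, for a related reflected backward equation.

\vspace{0.5em}

He, Tan and Zou \cite{HTZ} introduced a mean-field version of \eqref{eq:BEK}, in which $(Y,f)$ depends on the conditional law of a functional of $\Lh$, and applied it to several mean-field games.
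Their main existence result \cite[Theorem 2.1]{HTZ} comes from Schauder's theorem. Its difficulty lies in the continuity of $(Y,f)\mapsto\Lh$, which is their stability result \cite[Theorem 3.1]{HTZ}.
Ferrari and Pajola \cite{FP} have since built on these results to construct randomized equilibria for games of timing with common noise.

\vspace{0.5em}

The only earlier proof of this continuity that we know is the one in \cite{HTZ}.
It identifies the passage times of $\Lh$ as optimal stopping times, lifts them to $\Om\times[0,T]$, and extracts a limit for the stable topology.
The limit is shown to be a randomized stopping time, then to be optimal (by upper semi-continuity of the paths of $Y$), and finally to be non-randomized, except at countably many levels.
The case $T=\infty$ is reduced to a finite horizon through Snell envelopes.

\vspace{0.5em}

We replace all of these steps by an inequality. If $L$ and $L'$ solve \eqref{eq:BEK} for $(Y,f)$ and $(Y',f')$, then for any levels $a<b$,
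\begin{equation}\label{eq:intro}
	\E\bigg[\int_0^T \big(f(t,b)-f'(t,a)\big)\one_{\{\Lh_t>b,\ \Lh'_t\le a\}}\,dt\bigg]
	~\le~ 2\sup_{\tau\in\Tc}\big|\E[Y_\tau-Y'_\tau]\big|.
\end{equation}
Since $f(t,b)>f(t,a)$, this says that for nearby data the two running maxima are seldom separated by the interval $(a,b]$, which is the required continuity.
The proof of \eqref{eq:intro} takes a few lines and uses only the identity \eqref{eq:BEK}.
Besides textbook probability, our proof of the existence theorem quotes two results, both also used in \cite{HTZ}: the existence of a solution to \eqref{eq:BEK}, and Schauder's theorem.

\vspace{0.5em}

The ingredients of \eqref{eq:intro} are classical.
Splitting \eqref{eq:BEK} at a level passage time is the device by which $L$ is characterized in \cite{BEK}, and by which its passage times are shown to be optimal in \cite{BF}.
Playing two parameter values against each other is the basic argument of monotone comparative statics; see Topkis \cite{Topkis}.
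What we add is the observation that, for two different data and two separated levels, these ideas give stability directly.

\vspace{0.5em}

Section \ref{sec:main} states the existence theorem, together with a monotone variant.
Section \ref{sec:stability} proves the inequality and the stability theorem, and Section \ref{sec:proofs} carries out the fixed-point arguments.
The quoted results are stated in the Appendix.

\section{The mean-field representation of stochastic processes}\label{sec:main}

\subsection{Preliminaries and formulation of the problem}

Let $\V^+$ be the set of non-decreasing left-continuous paths $\lb$ on $[0,T)$ that start from $\lb(0)=-\infty$ and are finite on $(0,T)$.
It is a separable metric space for the L\'evy distance $d_L$.
When $T<\infty$, $d_L(\lb_1,\lb_2)$ is the infimum of the $\eps\ge0$ such that
\[
	\lb_1\big((t-\eps)\vee0\big)-\eps\le\lb_2(t)
	\quad\mbox{and}\quad
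	\lb_2\big((t-\eps)\vee0\big)-\eps\le\lb_1(t),
	\quad\mbox{for all } t\in(0,T).
\]
When $T=\infty$, $d_L(\lb_1,\lb_2):=\sum_{N\ge1}2^{-N}\big(d_L(\lb_1|_{[0,N)},\lb_2|_{[0,N)})\wedge1\big)$.

\begin{definition}\label{def:rep}
$\mathrm{(i)}$ A generator is a map $f:[0,T]\times\Om\times\R\to\R$ such that each $f(t,\om,\cdot)$ is an increasing bijection of $\R$, and each $f(\cdot,\cdot,\ell)$ is progressively measurable and $dt\otimes\P$-integrable. We set $f(t,\pm\infty):=\pm\infty$.

\noindent$\mathrm{(ii)}$ Let $Y$ be an optional process and $f$ a generator. An optional process $L$, with possibly infinite values, represents $(Y,f)$ if \eqref{eq:BEK} holds and
$\E\big[\int_\tau^T|f(t,\sup_{s\in[\tau,t)}L_s)|\,dt\big]<\infty$ for all $\tau\in\Tc$.
\end{definition}

The suprema above are measurable in $(t,\om)$. Indeed, $\sup_{s\in[\tau,t)}L_s>c$ if and only if $\inf\{s\ge\tau:L_s>c\}<t$, and this infimum is a stopping time by the d\'ebut theorem.
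If $L$ represents $(Y,f)$, integrability at $\tau=0$ shows that $\Lh$ is finite $dt\otimes\P$-a.e.
As $\Lh$ is non-decreasing and left-continuous, with $\Lh_0=\sup\emptyset=-\infty$, it defines a random element of $\V^+$.
We measure perturbations of $Y$ by
\[
	\|Z\| ~:=~ \sup_{\tau\in\Tc}\big|\E[Z_\tau]\big| ~\le~ \E\Big[\sup_{t\in[0,T]}|Z_t|\Big].
\]

Let $D$ and $E$ be nonempty Polish spaces, $\D$ the Skorokhod space of $D$-valued c\`adl\`ag paths, and $\Gc\subset\Fc$ a $\sigma$-field (the common noise).
The set $\Pc(E)$ of Borel probability measures on $E$ carries the weak topology. The set $\L^0_\Gc(\Om,\Pc(E))$ of $\Gc$-measurable random measures carries the (metrizable) topology of convergence in probability.
We write $m(\phi):=\int_E\phi\,dm$.
The data are a measurable map $\Psi:\Om\times\D\times\V^+\to E$ and a family $(X^m,Y^m,f^m)$ that satisfies the standing assumption of \cite{HTZ}.

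\begin{assumption}\label{ass}
For every $m\in\L^0_\Gc(\Om,\Pc(E))$, $X^m$ is an adapted process with paths in $\D$, $f^m$ is a generator, and $Y^m$ is a real optional process of class (D), null at $T$ and upper semi-continuous in expectation (see Appendix \ref{app:BEK}).
\end{assumption}

A \emph{solution to the mean-field representation} is a pair $(L,m)$ such that
\begin{equation}\label{eq:MF}
	L \mbox{ represents } (Y^m,f^m)
	\qquad\mbox{and}\qquad
	m=\Lc\big(\Psi(X^m,\Lh)\,\big|\,\Gc\big),
\end{equation}
where $\Lc(\cdot\,|\,\Gc)$ is the conditional law.
Using Theorem \ref{thm:BEK}, choose for each $m$ a process $L^m$ that represents $(Y^m,f^m)$, and put
\[
	\xi^m:=\Psi(X^m,\Lh^m),\qquad \Phi(m):=\Lc(\xi^m\,|\,\Gc).
\]
(By Corollary \ref{cor:comparison}, $\Phi$ does not depend on this choice.)
Every fixed point $m$ of $\Phi$ gives a solution $(L^m,m)$ to \eqref{eq:MF}.

\subsection{Existence results}

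\subsubsection{Existence under continuity conditions}

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, suppose that
\begin{itemize}
	\item $\Psi(\om,\cdot,\cdot)$ is continuous for every $\om\in\Om$;
	\item $\Phi(K)\subset K$ for some nonempty convex compact set $K\subset\L^0_\Gc(\Om,\Pc(E))$;
	\item whenever $m^n\to m$ in $K$, one has $X^{m^n}\to X^m$ in probability in $\D$, and
	\[
		\|Y^{m^n}-Y^m\|+\E\bigg[\int_0^T\big|f^{m^n}(t,\ell)-f^m(t,\ell)\big|\,dt\bigg]\longrightarrow0,
		\quad\mbox{for all }\ell\in\R.
	\]
\end{itemize}
Then \eqref{eq:MF} has a solution $(L,m)$ with $m\in K$.
\end{theorem}

\begin{remark}
$\mathrm{(i)}$ Theorem \ref{thm:main} contains \cite[Theorem 2.1]{HTZ}.
There, $K$ must contain $\Lc(\Psi(X^m,V)|\Gc)$ for every $m$ and every random element $V$ of $\V^+$, which implies our second condition.
Also, $d_\D(X^{m^n},X^m)$ and $\sup_t|Y^{m^n}_t-Y^m_t|$ must tend to $0$ in $L^1$, with the same requirement on $f^m$ as here, which implies our third condition.

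\noindent$\mathrm{(ii)}$ It is further assumed in \cite{HTZ} that each $Y^m$ has upper semi-continuous paths and that $\Gc$ is generated by a countable partition. We need neither.
The partition remains useful for finding $K$: for a general $\Gc$, compactness in probability does not follow from tightness and is a strong requirement.
\end{remark}

\subsubsection{Existence under monotonicity conditions}

The same inequality also gives an order-theoretic result, which is not needed for Theorem \ref{thm:main}.
Suppose that $\D$ and $E$ are partially ordered, and order $\V^+$ pointwise.
Write $m\le_p m'$ if $m(\phi)\le m'(\phi)$ a.s.\ for every bounded, measurable, non-decreasing $\phi:E\to\R$.
We call an optional process $Z$ a supermartingale if $\E[Z_\sigma]\ge\E[Z_\tau]$ for all $\sigma\le\tau$ in $\Tc$.

\begin{theorem}\label{thm:monotone}
Under Assumption \ref{ass}, suppose that each $\Psi(\om,\cdot,\cdot)$ is non-decreasing, and that $\Phi(K)\subset K$ for some complete lattice $(K,\le_p)$ in $\L^0_\Gc(\Om,\Pc(E))$.
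Suppose also that, for $m\le_p m'$ in $K$,
\[
	X^m\le X^{m'} \mbox{ a.s.},\qquad
	Y^{m'}-Y^m \mbox{ is a supermartingale},\qquad
	f^m\ge f^{m'}.
\]
Then \eqref{eq:MF} has a solution $(L,m)$ with $m\in K$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.2]{HTZ} with two changes: the condition $\Phi(K)\subset K$ is made explicit, and the supermartingale is $Y^{m'}-Y^m$ instead of $Y^m-Y^{m'}$.
With the latter sign the statement fails.
Take $\Om$ and $D$ to be single points, $T=1$, $E=\{0,1\}$, $K=\Pc(E)$, and
\[
	\Psi(\xb,\lb)=\one_{\{\lb(1/2)>0\}},\qquad f^m(t,\ell)=\ell,\qquad Y^m_t=(1-t)\one_{\{m=\delta_0\}}.
\]
Then $Y^m-Y^{m'}$ is non-increasing when $m\le_p m'$, and $L^m\equiv\one_{\{m=\delta_0\}}$.
So $\Phi$ sends $\delta_0$ to $\delta_1$ and every other measure to $\delta_0$, and has no fixed point.
We do not revisit \cite[Theorem 2.3]{HTZ}, a special case that is solved there directly through a scalar equation.
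\end{remark}

\section{A stability analysis by comparison at two levels}\label{sec:stability}

The next result contains \cite[Theorem 3.1]{HTZ}. It assumes no path regularity, and a weaker convergence of $Y^n$.

\begin{theorem}\label{thm:stability}
Let $L$ represent $(Y,f)$ and let $L^n$ represent $(Y^n,f_n)$, $n\ge1$. Suppose that
\[
	\delta_n(\ell):=2\|Y^n-Y\|+\E\bigg[\int_0^T|f_n(t,\ell)-f(t,\ell)|\,dt\bigg]\longrightarrow0,
	\quad\mbox{for all }\ell\in\R.
\]
Then $d_L(\Lh^n,\Lh)\to0$ in probability. Moreover,
$\E\big[d_{LP}\big(\Lc(\Lh^n|\Gc),\Lc(\Lh|\Gc)\big)\big]\to0$, where $d_{LP}$ is the L\'evy--Prokhorov distance on $\Pc(\V^+)$.
\end{theorem}

We first prove \eqref{eq:intro} in a slightly more precise form.

\begin{lemma}\label{lem:key}
Let $L$ represent $(Y,f)$, let $L'$ represent $(Y',f')$, and let $a<b$ be real numbers.
There are $\sigma\le\tau$ in $\Tc$ such that
\begin{equation}\label{eq:key}
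	\E\bigg[\int_0^T \big(f(t,b)-f'(t,a)\big)\one_{\{\Lh_t>b,\ \Lh'_t\le a\}}\,dt\bigg]
	~\le~ \E\big[(Y-Y')_\sigma-(Y-Y')_\tau\big].
\end{equation}
\end{lemma}

\begin{proof}
Consider the stopping times
\[
	\sigma:=\inf\{t\ge0:L_t>b\}\wedge T,\qquad
	\rho:=\inf\{t\ge0:L'_t>a\}\wedge T,\qquad
	\tau:=\sigma\vee\rho.
\]
For $t<T$, we have $\{\Lh_t>b,\ \Lh'_t\le a\}=\{\sigma<t\le\rho\}=\{\sigma<t\le\tau\}$.
Put $M_{s,t}:=\sup_{r\in[s,t)}L_r$. Taking expectations in \eqref{eq:BEK} at $\sigma$ and at $\tau$ gives
\begin{equation}\label{eq:split}
	\E[Y_\sigma-Y_\tau]
	=\E\bigg[\int_\sigma^\tau f(t,M_{\sigma,t})\,dt
	+\int_\tau^T\big(f(t,M_{\sigma,t})-f(t,M_{\tau,t})\big)\,dt\bigg].
\end{equation}
In the first integral $M_{\sigma,t}>b$, by the definition of $\sigma$. In the second, $M_{\sigma,t}\ge M_{\tau,t}$. Hence
\begin{equation}\label{eq:lower}
	\E[Y_\sigma-Y_\tau]~\ge~\E\bigg[\int_\sigma^\tau f(t,b)\,dt\bigg].
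\end{equation}
Now write \eqref{eq:split} for $Y'$, $f'$ and $M'_{s,t}:=\sup_{r\in[s,t)}L'_r$, with the same $\sigma$ and $\tau$.
On $\{\sigma=\tau\}$ both integrals vanish.
On $\{\sigma<\tau\}$ we have $\tau=\rho$, so $L'\le a$ on $[\sigma,\tau)$, while $M'_{\tau,t}>a$ for $t\in(\tau,T)$.
Thus $M'_{\sigma,t}\le a$ in the first integral, and $M'_{\sigma,t}=M'_{\tau,t}$ in the second. Hence
\begin{equation}\label{eq:upper}
	\E[Y'_\sigma-Y'_\tau]~\le~\E\bigg[\int_\sigma^\tau f'(t,a)\,dt\bigg].
\end{equation}
All terms are finite by Definition \ref{def:rep}, and subtracting \eqref{eq:upper} from \eqref{eq:lower} gives \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
$\mathrm{(i)}$ For rationals $a<b$, consider the subset of $(0,T)\times\Om$
\[
	A^{a,b}_n:=\{\Lh>b,\ \Lh^n\le a\}\cup\{\Lh^n>b,\ \Lh\le a\}.
\]
Apply Lemma \ref{lem:key} to $(L,L^n)$ and to $(L^n,L)$, and replace $f_n$ by $f$ at the cost of the integral term in $\delta_n$. This yields
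\[
	\E\bigg[\int_0^T\big(f(t,b)-f(t,a)\big)\one_{A^{a,b}_n}\,dt\bigg]
	~\le~\delta_n(a)+\delta_n(b)~\longrightarrow~0.
\]
By diagonal extraction, any subsequence has a further subsequence along which these integrands tend to $0$ a.e., for all rationals $a<b$.
The factor $f(t,b)-f(t,a)$ is positive and does not depend on $n$. So, along this subsequence, a.e.\ $(t,\om)$ lies in $A_n^{a,b}$ for only finitely many $n$.
At such a point, $a<b<\Lh_t$ forces $\Lh^n_t>a$ eventually, and $\Lh_t\le a<b$ forces $\Lh^n_t\le b$ eventually.
Therefore $\Lh^n\to\Lh$, $dt\otimes\P$-a.e., along the subsequence.

\vspace{0.5em}

\noindent$\mathrm{(ii)}$ Convergence a.e.\ of paths in $\V^+$ implies convergence for $d_L$.
Indeed, suppose that $d_L(\lb_1,\lb_2)>\eps>0$ on a bounded interval $[0,N)$.
Up to exchanging the two paths, $\lb_1(t-\eps)-\eps>\lb_2(t)$ for some $t\in(\eps,N)$. By monotonicity, $\lb_1-\lb_2>\eps$ on all of $[t-\eps,t]$, a set of measure $\eps$.
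So convergence in measure on bounded intervals implies convergence for $d_L$, whether $T$ is finite or not.

By (i) and Fubini's theorem, any subsequence thus has a further subsequence along which $d_L(\Lh^n,\Lh)\to0$ a.s. This is the first claim.
The second follows from the coupling bound
$d_{LP}\big(\Lc(\Lh^n|\Gc),\Lc(\Lh|\Gc)\big)\le\eps+\P\big[d_L(\Lh^n,\Lh)\ge\eps\,\big|\,\Gc\big]$, which holds a.s.\ for each $\eps>0$.
\end{proof}

The following two by-products are not needed for Theorem \ref{thm:main}.

\begin{corollary}\label{cor:comparison}
Let $L$ represent $(Y,f)$ and let $L'$ represent $(Y',f')$.
If $f\ge f'$ and $Y'-Y$ is a supermartingale, then a.s.\ $\Lh\le\Lh'$ on $[0,T)$.
In particular, $(Y,f)$ determines $\Lh$ up to indistinguishability.
\end{corollary}

\begin{proof}
The right side of \eqref{eq:key} is non-positive, and $f(t,b)-f'(t,a)\ge f(t,b)-f(t,a)>0$.
So $\{\Lh>b,\ \Lh'\le a\}$ is $dt\otimes\P$-null for all rationals $a<b$.
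Hence $\Lh\le\Lh'$ a.e., and left-continuity extends this to all $t$, a.s.
\end{proof}

\begin{remark}
The convergence of passage times, from which stability is deduced in \cite{HTZ}, now comes as a consequence.
If $\tau_\ell:=\inf\{t:\Lh_t\ge\ell\}\wedge T$, then $\tau_\ell\wedge N=\int_0^{T\wedge N}\one_{\{\Lh_t<\ell\}}dt$, and likewise for the passage time $\tau^n_\ell$ of $\Lh^n$.
For all but countably many $\ell$, the set $\{\Lh=\ell\}$ is $dt\otimes\P$-null.
For these $\ell$, step (i) and bounded convergence give $\E|\tau^n_\ell\wedge N-\tau_\ell\wedge N|\to0$ for every $N<\infty$.
\end{remark}

\section{Proofs of the existence theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$\mathrm{(i)}$ We embed $K$ in a Hilbert space.
Take continuous functions $\phi_k:E\to[0,1]$, $k\ge1$, whose integrals determine a probability measure on $E$. By the monotone class theorem, the finite products of the functions $d_E(\cdot,e)\wedge1$, with $e$ in a countable dense set, will do. Define
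\[
	J:K\longrightarrow H:=L^2(\Om,\Gc,\P;\ell^2),\qquad J(m):=\big(2^{-k}m(\phi_k)\big)_{k\ge1}.
\]
The map $J$ is affine and injective, and it is continuous by bounded convergence.
As $K$ is compact, $J$ is a homeomorphism onto the convex compact set $J(K)$.

\vspace{0.5em}

\noindent$\mathrm{(ii)}$ Let $m^n\to m$ in $K$.
By the third condition and Theorem \ref{thm:stability}, $(X^{m^n},\Lh^{m^n})\to(X^m,\Lh^m)$ in probability.
Since each $\Psi(\om,\cdot,\cdot)$ is continuous, passing to a.s.\ convergent subsequences shows that $\xi^{m^n}\to\xi^m$ in probability.
Now $\Phi(m)(\phi_k)=\E[\phi_k(\xi^m)|\Gc]$, and conditional expectation is a contraction of $L^2$, so
\[
	\big\|J(\Phi(m^n))-J(\Phi(m))\big\|_H^2
	~\le~\sum_{k\ge1}4^{-k}\,\E\Big[\big|\phi_k(\xi^{m^n})-\phi_k(\xi^m)\big|^2\Big]~\longrightarrow~0.
\]
Thus $J\circ\Phi\circ J^{-1}$ maps $J(K)$ continuously into itself.
By Theorem \ref{thm:Schauder} it has a fixed point $J(m)$. Then $\Phi(m)=m$, and $(L^m,m)$ solves \eqref{eq:MF}.
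\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
Let $m\le_p m'$ in $K$. Corollary \ref{cor:comparison} gives $\Lh^m\le\Lh^{m'}$ a.s.
Hence $\xi^m\le\xi^{m'}$ a.s., and $\Phi(m)\le_p\Phi(m')$.
By Theorem \ref{thm:Tarski}, $\Phi$ has a fixed point in $K$.
\end{proof}

\appendix

\section{The classical representation theorem}\label{app:BEK}

An optional process $Y$ is of class (D) if the family $(Y_\tau)_{\tau\in\Tc}$ is uniformly integrable.
Following \cite{BB,HTZ}, such a process is upper semi-continuous in expectation if $\limsup_n\E[Y_{\tau_n}]\le\E[Y_\tau]$ whenever $\tau_n\to\tau$ a.s.\ in $\Tc$ in one of two ways: either $\tau_n\ge\tau$ for all $n$, or $(\tau_n)$ is non-decreasing with $\tau_n<\tau$ on $\{\tau>0\}$.

\begin{theorem}[Bank and El Karoui]\label{thm:BEK}
Let $f$ be a generator, and let $Y$ be a real optional process of class (D), upper semi-continuous in expectation, with $Y_T=0$.
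Then some optional process $L$ represents $(Y,f)$.
\end{theorem}

This is \cite[Theorem 3]{BEK}, in the form given by the main theorem of \cite{BB} for the optional $\sigma$-field and Lebesgue measure (after a deterministic time change if $T<\infty$).
These papers take suprema over $[\tau,t]$. Such suprema differ from ours for at most countably many $t$, so the integrals agree.

\section{Fixed-point theorems}

\begin{theorem}[Schauder \cite{Schauder}]\label{thm:Schauder}
A continuous map from a nonempty convex compact subset of a Banach space into itself has a fixed point.
\end{theorem}

\begin{theorem}[Tarski \cite{Tarski}]\label{thm:Tarski}
An order-preserving map from a complete lattice into itself has a fixed point.
\end{theorem}

\begin{thebibliography}{9}

\bibitem{BB}
P.~Bank and D.~Besslich.
On a stochastic representation theorem for Meyer-measurable processes and its applications in stochastic optimal control and optimal stopping.
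arXiv:1810.08491.

\bibitem{BEK}
P.~Bank and N.~El Karoui.
A stochastic representation theorem with applications to optimization and obstacle problems.
\emph{Ann. Probab.}, 32(1B):1030--1067, 2004.

\bibitem{BF}
P.~Bank and H.~F\"ollmer.
American options, multi-armed bandits, and optimal consumption plans: a unifying view.
In \emph{Paris--Princeton Lectures on Mathematical Finance 2002}, Lecture Notes in Math.\ 1814, pages 1--42. Springer, 2003.

\bibitem{FP}
G.~Ferrari and A.~Pajola.
Existence of strong randomized equilibria in mean-field games of optimal stopping with common noise.
arXiv:2507.19123.

\bibitem{HTZ}
X.~He, X.~Tan and J.~Zou.
A mean-field version of Bank--El Karoui's representation of stochastic processes.
arXiv:2302.03300. Statements and numbering refer to the arXiv version.

\bibitem{MW}
J.~Ma and Y.~Wang.
On variant reflected backward SDEs, with applications.
\emph{J. Appl. Math. Stoch. Anal.}, Article ID 854768, 2009.

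\bibitem{Schauder}
J.~Schauder.
Der Fixpunktsatz in Funktionalr\"aumen.
\emph{Studia Math.}, 2:171--180, 1930.

\bibitem{Tarski}
A.~Tarski.
A lattice-theoretical fixpoint theorem and its applications.
\emph{Pacific J. Math.}, 5:285--309, 1955.

\bibitem{Topkis}
D.~M. Topkis.
\emph{Supermodularity and Complementarity}.
Princeton University Press, 1998.

\end{thebibliography}

\end{document}
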